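\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cyc}{\mathrm{cyc}}

\title[Lifting simple modules of cyclotomic Hecke algebras]{Lifting simple modules of cyclotomic Hecke algebras: complex reflection groups of arbitrary rank}
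\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a numerical criterion for a simple module of a specialized cyclotomic Hecke algebra, in characteristic $0$, to lift to an ordinary irreducible representation. It applies to every complex reflection group. When the generators have distinct eigenvalues, it is given by an explicit invariant of the restrictions to the parabolic subalgebras of rank at most $2$. This invariant is never negative, and it vanishes exactly when the module lifts. It also determines the directions in the parameter space along which the module deforms. We prove this by showing that simple modules give semistable sheaves on projective space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

Let $W\subset \mathrm{GL}(V)$ be a finite complex reflection group, possibly reducible. Its rank is the codimension of $V^W$. Adding a trivial summand to $V$ changes neither the braid group nor the Hecke algebra, so we assume that $\dim V\geq 3$.

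Let $\cA$ be the set of reflecting hyperplanes and $\cX$ the set of their intersections of codimension $2$. The pointwise stabilizers of $H\in\cA$ and $X\in\cX$ are denoted by $W_H$ and $W_X$. We put $e_H:=|W_H|$ and $p_H:=\#\{X\in\cX\mid X\subset H\}$. Finally, $\zeta_d:=\exp(2\pi i/d)$. Modules over Hecke algebras are finite dimensional.

\subsection{Motivation from $d$-Harish-Chandra theory}

The $d$-Harish-Chandra series of a finite reductive group are parametrized by the characters of complex reflection groups \cite{BMM}, and to each series one attaches a cyclotomic Hecke algebra $\Hecke_q$. Chlouveraki and Miyachi \cite{CM} computed the decomposition matrices of these algebras in characteristic $0$ for the exceptional groups of rank $2$. They found that every simple module of every specialization $\Hecke_\xi$ is the reduction of an irreducible representation of $\Hecke_q$. In their terminology, all simple modules \emph{lift}, and there is an \emph{optimal basic set}. Chavli \cite{Cha} extended this to arbitrary parameters for $G_4$, $G_8$ and $G_{16}$. These proofs go case by case.

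In higher rank some simple modules do not lift. This happens already for $\fS_4$ at $q=\zeta_4$. For the symmetric groups and $q\neq-1$, the Specht modules that remain irreducible were classified by combinatorial methods (see \cite{Fa,Ly}). We know of no earlier criterion that applies to all reflection groups.

\subsection{Aim and results}

We identify the obstruction to lifting. Suppose that the generators of $\Hecke_\xi$ have distinct eigenvalues. Give each eigenvalue a real weight, and let $\nu$ be the family of these weights. Every module over a parabolic subalgebra then has a slope and a Harder--Narasimhan filtration. Write $\|M\|^2$ for the sum of the squares of the slopes in this filtration, counted with dimensions. We define the \emph{discriminant} of a module $M$ by
$$\delta_M(\nu):=\|M\|^2_{W,\nu}-\sum_{X\in\cX}\|M\|^2_{W_X,\nu}+\sum_{H\in\cA}(p_H-1)\,\|M\|^2_{W_H,\nu}.$$
For a simple module, this depends only on the restrictions to the parabolic subalgebras of rank at most $2$. We prove the following.
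\begin{itemize}
\item The discriminant is never negative (Theorem~\ref{A}).
\item A simple module lifts if and only if its discriminant is zero (Theorem~\ref{B}).
\item In general, the zeros of the discriminant give the directions in which a simple module deforms (Theorem~\ref{C}).
\end{itemize}
In rank $2$ the first two terms of $\delta_M$ cancel and the third is zero, which accounts for the observation of \cite{CM}. Theorem~\ref{D} is a version of the criterion that also allows repeated eigenvalues.

Here is a special case. Let $W=\fS_n$ with $n\geq4$, and let $\xi$ be a root of unity of order at least $4$. Write a simple $\Hecke_\xi$-module $D$ as the reduction of a virtual character $\varphi$. Let $f_2$, $f_3$ and $f_{22}$ be the values of $\varphi/\varphi(1)$ on the cycle types $(2)$, $(3)$ and $(2,2)$. Then
\begin{equation}\label{typeA}
\binom n2^2f_2^{\,2}\ \geq\ \binom n2+6\binom n3f_3+6\binom n4f_{22},
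\end{equation}
with equality if and only if $D$ is a Specht module. For the character of an actual representation of $\fS_n$, the Cauchy--Schwarz inequality gives the opposite sign.

Our inequality is of Bogomolov--Gieseker type. Its closest relatives are Mochizuki's inequality for stable filtered local systems \cite{Mo} and Hirzebruch's inequality for line arrangements \cite{Hi}; we use neither. The argument for Lemma~\ref{HN} is modelled on the classical proof of the Grauert--M\"ulich theorem \cite[\S3.1]{HL}.

\section{Preliminaries}

\subsection{Hecke algebras and lifting}

Let $\cP$ be the space of families $\kappa=(\kappa_{\cC,j})$ of complex numbers, where $\cC\in\cA/W$, $0\le j<e_\cC$ and $\kappa_{\cC,0}=0$. We write $\kappa_{H,j}$ for $\kappa_{\cC,j}$ when $H\in\cC$. Let $\cP_\R$ be the real part of $\cP$, and $\Lambda$ the lattice defined by $\kappa_{\cC,j}\in e_\cC\Z$. Put
$$u_{\cC,j}(\kappa):=\exp\bigl(2\pi i\,(j+\kappa_{\cC,j})/e_\cC\bigr).$$
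The Hecke algebra $\Hecke_u$ is the quotient of the group algebra of the braid group by the relations $\prod_j(\mathbf s-u_{\cC,j})=0$, where $\mathbf s$ is a braid reflection around a hyperplane of $\cC$ \cite{BMR}. It has dimension $|W|$ (see \cite{Et}). After rescaling the generators, every choice of non-zero parameters has the form $u=u(\kappa)$. We call $\kappa$ a \emph{logarithm} of $u$; the logarithms form a coset of $\Lambda$. We say that $u$ is \emph{separated} if $u_{\cC,i}\ne u_{\cC,j}$ whenever $i\neq j$.

Set
$$\varepsilon_{H,j}:=\frac1{e_H}\sum_{w\in W_H}\det(w)^jw,\qquad a_H(\kappa):=\sum_j\kappa_{H,j}\,\varepsilon_{H,j},\qquad z(\kappa):=\sum_{H\in\cA}a_H(\kappa).$$
The element $z(\kappa)$ is central in $\C W$. It acts on $\psi\in\Irr(W)$ by a scalar $c_\psi(\kappa)$, and $c_\psi$ is a linear form with rational coefficients. Let $z_X:=\sum_{H\supset X}a_H$ be the corresponding element for $W_X$. Two distinct hyperplanes meet in exactly one $X\in\cX$, so
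\begin{equation}\label{square}
z^2=\sum_{X\in\cX}z_X^2-\sum_{H\in\cA}(p_H-1)\,a_H^2 .
\end{equation}

Let $\alpha_H$ be a linear form with kernel $H$. The monodromy of the connection $d-\sum_Ha_H(\kappa)\,d\alpha_H/\alpha_H$ with fibre $\psi$ is an $\Hecke_{u(\kappa)}$-module \cite[\S4]{BMR}. We denote it by $S_\kappa(\psi)$ and call it a \emph{standard module}. Its matrices are holomorphic in $\kappa$.

A \emph{cyclotomic Hecke algebra} $\Hecke_q$ has parameters $\zeta_{e_\cC}^j(\zeta_d^{-1}q)^{n_{\cC,j}}$ with $n_{\cC,j}\in\Z$. After rescaling, $n_{\cC,0}=0$. Its \emph{weight} is $\nu^{\cyc}:=(e_\cC n_{\cC,j})\in\Lambda$. The algebra is split semisimple over $\C(q^{1/N})$ for a suitable $N$ (see \cite[\S2.2]{CM}). Hence a specialization $q^{1/N}\mapsto\xi^{1/N}$ has a decomposition map. A simple $\Hecke_\xi$-module \emph{lifts} if its class is the image of an irreducible representation under this map.

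\begin{lemma}\label{lift}
There is $t\in\C$ with $\re t>0$ such that $\kappa:=t\nu^{\cyc}$ is a logarithm of the parameters of $\Hecke_\xi$, and a simple $\Hecke_\xi$-module lifts if and only if it is isomorphic to some $S_\kappa(\psi)$.
\end{lemma}

\begin{proof}
Put $q^{1/N}=\zeta_d^{1/N}e^{2\pi it/N}$. The modules $S_{t\nu^{\cyc}}(\psi)$ define representations of $\Hecke_q$ over the ring of entire functions of $t$. At $t=0$ they are the irreducible representations of $W$. By Tits's deformation theorem, they afford all the irreducible characters of $\Hecke_q$. Choose $t$ with $\re t>0$ at which $q^{1/N}$ takes the value $\xi^{1/N}$. The classes $[S_\kappa(\psi)]$ are then the images of these characters under the decomposition map.
\end{proof}

\subsection{Slopes and the discriminant}

Let $u$ be separated and $\nu\in\cP_\R$. Let $W'$ be one of the groups $W$, $W_X$, $W_H$, and let $M$ be an $\Hecke_u(W')$-module. For a reflecting hyperplane $H$ of $W'$, let $m_{H,j}(M)$ be the multiplicity of the eigenvalue $u_{H,j}$ of a braid reflection around $H$. Summing over these hyperplanes, we set
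$$\deg_\nu M:=\sum_{H,j}\nu_{H,j}\,m_{H,j}(M),\qquad\mu_\nu(M):=\frac{\deg_\nu M}{\dim M}.$$
The module is \emph{semistable} if no submodule has larger slope $\mu_\nu$ (cf.~\cite{Ki}). Every module has a unique \emph{Harder--Narasimhan} (HN) filtration. Its successive quotients $M_1\subset M,\,M_2,\dots$ are semistable, with strictly decreasing slopes. Put
$$\|M\|^2_{W',\nu}:=\sum_i\dim(M_i)\,\mu_\nu(M_i)^2 .$$
This number is additive on direct sums, and it is multiplied by $t^2$ when $\nu$ is multiplied by $t>0$. For $W'=W_H$ it equals $\sum_j\nu_{H,j}^2m_{H,j}(M)$.

\begin{definition}
The \emph{discriminant} $\delta_M\colon\cP_\R\to\R$ of an $\Hecke_u(W)$-module $M$ is given by the formula of \S1.3, where $M$ is restricted along the natural maps $\Hecke_u(W')\to\Hecke_u(W)$. These maps are defined up to conjugation, which does not affect $\delta_M$.
\end{definition}

\begin{lemma}\label{var}
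We have
$$\|M\|^2_{W',\nu}=\max\sum_i\bigl(2t_i\deg_\nu N_i-t_i^2\dim N_i\bigr),$$
where the maximum is over all filtrations of $M$, with quotients $N_1\subset M,\,N_2,\dots$, and all real numbers $t_1\ge t_2\ge\cdots$. In particular, $\|M\|^2_{W',\nu}$ is continuous in $\nu$, and it is at least $\sum_i\dim(N_i)\mu_\nu(N_i)^2$ for every filtration with non-increasing slopes.
\end{lemma}

\begin{proof}
Consider three step functions on $[0,\dim M]$. The function $g$ takes the values $\mu_\nu(M_i)$ on consecutive intervals of lengths $\dim M_i$. The functions $g'$ and $\tau$ take the values $\mu_\nu(N_i)$ and $t_i$ on consecutive intervals of lengths $\dim N_i$. Every submodule lies below the HN polygon, so $\int_0^xg'\le\int_0^xg$, with equality for $x=\dim M$. As $\tau$ is non-increasing, summation by parts gives $\int\tau g'\le\int\tau g$. Therefore $\int(2\tau g'-\tau^2)\le\int g^2$. Equality holds for the HN filtration with $\tau=g$. A finite maximum value of a family of affine functions of $\nu$ is convex in $\nu$, hence continuous. For the last assertion, take $t_i=\mu_\nu(N_i)$.
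\end{proof}

\subsection{Category $\cO$}

Here $u=u(\kappa)$ is arbitrary. The rational Cherednik algebra is generated by $V^*$, $V$ and $W$. We use two of its relations: $[y,x]\in\C W$ for $y\in V$ and $x\in V^*$, and $[y,f]=\partial_yf$ for $f\in\C[V]^W$. Its category $\cO_\kappa$ consists of the modules that are finitely generated over $\C[V]$ and on which $V$ acts locally nilpotently. For a representation $\tau$ of $W$, let $\Delta(\tau)=\C[V]\otimes\tau$ be the Verma module, in which $V$ kills $\tau$. The words torsion, free and reflexive refer to the $\C[V]$-module structure. We need the following facts.

\begin{enumerate}[(O1)]
\item The classes $[\Delta(\psi)]$, $\psi\in\Irr(W)$, form a basis of $K_0(\cO_\kappa)$. Thus $E\in\cO_\kappa$ has a virtual character $\varphi_E$ with $[E]=[\Delta(\varphi_E)]$. Every module is the sum of the generalized eigenspaces of the Euler element. This element commutes with $W$ and acts on $\psi\subset\Delta(\psi)$ by $-c_\psi(\kappa)$. The spaces $V^*$ and $V$ shift its eigenvalues by $1$ and $-1$. Hence $\cO_\kappa=\bigoplus_{\lambda\in\C/\Z}\cO_\kappa^\lambda$, according to the class of the eigenvalues \cite[\S\S2, 3]{GGOR}.
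\item Monodromy defines an exact functor $\KZ$ from $\cO_\kappa$ to $\Hecke_u$-modules, with $\KZ(\Delta(\psi))=S_\kappa(\psi)$. It identifies the category of $\Hecke_u$-modules with the quotient of $\cO_\kappa$ by the torsion modules \cite[Theorems 5.13, 5.14]{GGOR}. In particular, every submodule of $\KZ(E)$ comes from a submodule of $E$.
\item Let $W'$ be the stabilizer of $b\in V$. There is an exact functor $\Res\colon\cO_\kappa(W,V)\to\cO_\kappa(W',V)$ such that the completion of $\Res E$ at $0$ is the completion of $E$ at $b$. It satisfies $\varphi_{\Res E}=\varphi_E|_{W'}$ \cite[\S3]{BE} and $\KZ(\Res E)\cong\KZ(E)|_{\Hecke_u(W')}$ \cite[Theorem 2.1]{Sh}.
\end{enumerate}

By (O3), $\Res$ preserves reflexive modules. Every module in $\cO_\kappa$ is the tensor product of $\C[V^W]$ with a graded module over $\C[V/V^W]$. So \emph{in rank at most $2$, every reflexive module in $\cO_\kappa$ is free}. If $u$ is separated, then (O3) for $W'=W_H$ gives $m_{H,j}(\KZ(E))=\varphi_E(\varepsilon_{H,j})$. Consequently
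\begin{equation}\label{degree}
\deg_\nu\KZ(E)=\varphi_E(z(\nu)),\qquad\|\KZ(E)\|^2_{W_H,\nu}=\varphi_E(a_H(\nu)^2).
\end{equation}

A \emph{model} of an $\Hecke_u$-module $M$ is a reflexive module $E\in\cO_\kappa$ with $\KZ(E)\cong M$.

\begin{lemma}
Every $\Hecke_u$-module has a model.
\end{lemma}

\begin{proof}
By (O2), $M\cong\KZ(E)$ for a torsion-free $E$. This module is locally free away from the reflecting hyperplanes. Its reflexive hull $E'$ therefore lies in the localization of $E$ along them, on which the Cherednik algebra acts. An element $m$ of this localization belongs to $E'$ if and only if $fm\in E$ for all $f$ in some set of invariant polynomials whose zero locus has codimension at least $2$. For such an $f$ and $y\in V$, we have $f^2ym=y(f^2m)-2(\partial_yf)fm\in E$. So $E'$ is a submodule. It is graded and finitely generated over $\C[V]$, hence lies in $\cO_\kappa$. Finally $E'/E$ is torsion.
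\end{proof}

\subsection{Sheaves on projective space}

Stability of sheaves on $\PP(V)$ means slope stability; see \cite{HL}. We identify $c_1$ and $\ch_2$ with rational numbers, using the hyperplane class.

\begin{enumerate}[(S1)]
\item A stable reflexive sheaf of rank $r$ satisfies $2\ch_2\le c_1^2/r$. In the case of equality it is a projectively flat vector bundle \cite[Corollary 3]{BS}. It is then a line bundle, because $\PP(V)$ is simply connected.
\item The semistable reflexive sheaves with fixed $r$ and $c_1$, and with $c_1^2-2r\ch_2$ bounded above, form a bounded family (\cite{Ma}, \cite[Theorem 4.4]{La}). The kernels of the morphisms between members of two bounded families form a bounded family \cite[\S1]{Gr}.
\item Suppose that a reflexive $\C[V]$-module is an iterated extension of trivial bundles outside a closed set $Z\subset V$ of codimension at least $3$. Then it is free. Indeed, the extensions split because $H^1(V\setminus Z,\cO_V)=0$, and a reflexive module is determined by its restriction to $V\setminus Z$.
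\end{enumerate}

\section{Methodology and results}

\subsection{Main results and outline of the proof}

A module in $\cO_\kappa$ is \emph{$\Delta$-filtered} if it has a filtration whose quotients are Verma modules.

\begin{theorem}\label{A}
Let $u$ be separated and let $M$ be an $\Hecke_u$-module. Then $\delta_M(\nu)\geq0$ for all $\nu\in\cP_\R$. If $\kappa$ is a logarithm of $u$, then $\delta_M(\re\kappa)=0$ if and only if $M\cong\KZ(E)$ for a $\Delta$-filtered $E\in\cO_\kappa$.
\end{theorem}

\begin{theorem}\label{B}
Let $\Hecke_\xi$ be a specialization of a cyclotomic Hecke algebra, with separated parameters. For a simple $\Hecke_\xi$-module $D$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $D$ lifts;
\item $\delta_D(\nu^{\cyc})=0$;
\item $\delta_D$ vanishes identically.
\end{enumerate}
\end{theorem}

A \emph{deformation} of an $\Hecke_{u(\kappa)}$-module $D$ is a holomorphic family of $\Hecke_{u(\kappa+\gamma(s))}$-modules $M_s$ with $M_0\cong D$. Here $s$ runs over a disc, and $\gamma$ is holomorphic with $\gamma(0)=0$. The \emph{span} of the deformation is the smallest rational subspace $U\subset\cP_\R$ whose complexification $U_\C$ contains the image of $\gamma$.

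\begin{theorem}\label{C}
Let $u$ be separated and let $D$ be a simple $\Hecke_u$-module. A rational subspace $U\subset\cP_\R$ is the span of a deformation of $D$ if and only if $\delta_D$ vanishes on $U$.
\end{theorem}

\begin{theorem}\label{D}
Let $\kappa\in\cP$ be arbitrary, put $z=z(\re\kappa)$, and let $D$ be a simple $\Hecke_{u(\kappa)}$-module. Every model $E$ of $D$ defines a semistable sheaf on $\PP(V)$, and
$$\varphi_E(z)^2\geq\varphi_E(1)\,\varphi_E(z^2).$$
The module $D$ is isomorphic to some $S_\kappa(\psi)$ if and only if equality holds for some model. This is always the case if $W$ has rank at most $2$.
\end{theorem}

By Lemma~\ref{lift}, the last assertion gives a proof without computation of the existence of optimal basic sets in \cite{CM}.

The proofs have three steps. First, the operators in $V$ lower degrees, and this forces them to preserve the HN filtration of the sheaf defined by a model. Next, (S1) bounds the second Chern character of this sheaf, with equality exactly for sums of line bundles. Last, identity \eqref{square} expresses this Chern character in terms of subgroups of rank at most $2$, where all models are free.

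\subsection{Modules as sheaves}

Fix $\kappa\in\cP$ and put $\rho:=\re\kappa$. Fix $\lambda\in\C$ and put $\ell:=\re\lambda$. We grade a module $E\in\cO_\kappa^\lambda$ by the eigenvalue of the Euler element minus $\lambda$. This gives a coherent sheaf $\widetilde E$ on $\PP(V)$.

If $\psi$ occurs in $\varphi_E$, then $c_\psi(\kappa)+\lambda$ is an integer, so it equals $c_\psi(\rho)+\ell$. The sheaf of $\Delta(\psi)$ is a sum of $\psi(1)$ line bundles of this degree. By additivity, $\widetilde E$ has
\begin{equation}\label{chern}
\text{rank }\varphi_E(1),\qquad c_1=\varphi_E\bigl(z(\rho)+\ell\bigr),\qquad 2\ch_2=\varphi_E\bigl((z(\rho)+\ell)^2\bigr).
\end{equation}

\begin{lemma}\label{HN}
Let $E\in\cO_\kappa^\lambda$ be torsion-free. The HN filtration of $\widetilde E$ comes from a filtration of $E$ by submodules in $\cO_\kappa$, with torsion-free quotients.
\end{lemma}

\begin{proof}
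Take a proper non-zero term of the HN filtration. Let $F\subset E$ be the graded $\C[V]$-submodule of the elements that give sections of this term. Then $E/F$ is torsion-free. By the uniqueness of the HN filtration, $F$ is stable under $W$.

Let $y\in V$. For $x\in V^*$ and $m\in F$, we have $y(xm)-x(ym)=[y,x]m\in F$. So the map $F\to E/F$ induced by $y$ is $\C[V]$-linear, of degree $-1$. It defines a morphism
$$\widetilde F\longrightarrow(\widetilde E/\widetilde F)(-1).$$
All the HN slopes of the source are larger than all those of the target, so this morphism is zero. As $E/F$ is torsion-free, $yF\subset F$.
\end{proof}

Let $r_i$ and $\mu_i$ be the ranks and the slopes of the HN quotients of $\widetilde E$. We put $\|E\|^2:=\sum_ir_i(\mu_i-\ell)^2$. We extend this definition to all torsion-free $E\in\cO_\kappa$ by summing over $\lambda\in\C/\Z$.

\begin{proposition}\label{key}
Let $E\in\cO_\kappa$ be reflexive.
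\begin{enumerate}[\rm(a)]
\item We have $\varphi_E(z(\rho)^2)\le\|E\|^2$.
\item Equality holds if and only if $E$ is free, and this happens if and only if $E$ is $\Delta$-filtered.
\item If $u(\kappa)$ is separated, then $\|E\|^2=\|\KZ(E)\|^2_{W,\rho}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $E\in\cO^\lambda_\kappa$.

(a) By \eqref{chern},
$$\|E\|^2-\varphi_E(z(\rho)^2)=\sum_ir_i\mu_i^2-2\ch_2(\widetilde E).$$
Refine the HN filtration of $\widetilde E$ to a filtration of sheaves with stable torsion-free quotients $Q_j$. Let $Q_j'$ be the reflexive hull of $Q_j$. The difference $\ch_2(Q_j')-\ch_2(Q_j)$ is the degree of the codimension $2$ cycle of $Q_j'/Q_j$, so it is non-negative. Using (S1), we get
$$2\ch_2(\widetilde E)\le\sum_j2\ch_2(Q_j')\le\sum_j\frac{c_1(Q_j')^2}{\operatorname{rank}Q_j'}=\sum_ir_i\mu_i^2 .$$

(b) If equality holds, then each $Q'_j$ is a line bundle, and it agrees with $Q_j$ outside a subset of codimension at least $3$. Pulling back to $V\setminus\{0\}$ and applying (S3), we see that $E$ is free. Conversely, a free graded module gives a sum of line bundles, for which equality is clear.

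If $E$ is free, each quotient of the filtration of Lemma~\ref{HN} is free and generated in a single degree. The generators are killed by $V$ for degree reasons, so this quotient is a Verma module. Conversely, a $\Delta$-filtered module is free.

(c) Let $G$ be a non-zero torsion-free subquotient of $E$. By \eqref{degree} and \eqref{chern}, the slope of $\widetilde G$ is $\mu_\rho(\KZ(G))+\ell$. By (O2), $\KZ(G)$ is semistable whenever $\widetilde G$ is. So $\KZ$ sends the filtration of Lemma~\ref{HN} to the HN filtration of $\KZ(E)$, and the slopes are shifted by $\ell$.
\end{proof}

\subsection{The inequality and the lifting criterion}

\begin{proof}[Proof of Theorem \ref{D}]
Let $E$ be a model of $D$. The functor $\KZ$ kills no non-zero torsion-free module, and $D$ is simple. So $E$ lies in a single $\cO^\lambda_\kappa$, and $\widetilde E$ is semistable by Lemma~\ref{HN}. Hence $\|E\|^2=\varphi_E(z)^2/\varphi_E(1)$, and the inequality is Proposition~\ref{key}(a).

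If equality holds, then $E$ is $\Delta$-filtered. As $D$ is simple, $E=\Delta(\psi)$ for some $\psi\in\Irr(W)$. Conversely, if $D\cong S_\kappa(\psi)$, then $\Delta(\psi)$ is a model for which equality holds. In rank at most $2$ every model is free, so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\kappa$ be a logarithm of $u$, put $\rho=\re\kappa$, and let $E\in\cO_\kappa$ be any model of $M$. For $X\in\cX$, the restriction of $E$ to $W_X$ is a model of the restriction of $M$. It is free, since $W_X$ has rank $2$. Proposition~\ref{key} for $W_X$ gives
$$\|M\|^2_{W_X,\rho}=\varphi_E(z_X(\rho)^2).$$
Combining this with \eqref{square} and \eqref{degree}, we obtain
\begin{equation}\label{main}
\delta_M(\rho)=\|M\|^2_{W,\rho}-\varphi_E(z(\rho)^2).
\end{equation}
By Proposition~\ref{key} for $W$, this number is non-negative, and it is zero if and only if $E$ is $\Delta$-filtered. A $\Delta$-filtered module is reflexive, so the second assertion follows.

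We may replace $\kappa$ by any element of $\kappa+\Lambda$. So $\delta_M\ge0$ on $\rho+\Lambda$. The positive multiples of the points of $\rho+\Lambda$ are dense in $\cP_\R$. Since $\delta_M$ is continuous and positively homogeneous, it is non-negative everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\kappa=t\nu^{\cyc}$ as in Lemma~\ref{lift}. If (ii) holds, then $\delta_D(\re\kappa)=(\re t)^2\delta_D(\nu^{\cyc})=0$. By Theorem~\ref{A}, the simple module $D$ is then standard, so it lifts. If (i) holds, then $D\cong S_\kappa(\psi)$. The modules $S_{\kappa+\gamma(s)}(\psi)$, for a suitable $\gamma$, form a deformation with span $\cP_\R$. So (iii) follows from Theorem~\ref{C}, whose proof below does not use Theorem~\ref{B}. Clearly (iii) implies (ii).
\end{proof}

\subsection{Deformations}

We now prove Theorem~\ref{C}. Fix a logarithm $\kappa$ of $u$, and put $\rho=\re\kappa$ and $r=\dim D$.

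\begin{proof}[The condition is necessary]
Let $(M_s)$ be a deformation with span $U$, and let $\nu\in U$. We shrink the disc so that all the parameters are separated.

Let $W'$ be $W$ or one of the $W_X$, and let $\tau,\tau'\in\Irr(W')$. If the rational linear form $c_\tau-c_{\tau'}$ is not zero on $U$, then its value at $\kappa+\gamma(s)$ is a non-constant function of $s$. So, for $s$ outside a countable set,
$$(c_\tau-c_{\tau'})(\kappa+\gamma(s))\in\Z\quad\Longrightarrow\quad c_\tau(\nu)=c_{\tau'}(\nu).$$
Take such an $s$, and a model $E\in\cO_{\kappa+\gamma(s)}$ of $M_s$. Let $G$ be a summand of the restriction of $E$ to $W'$ that lies in a single $\cO^\lambda$. Then $c_\tau(\nu)$ has the same value $c$ for all $\tau$ occurring in the characters of the submodules of $G$. By \eqref{degree}, all the non-zero submodules of $\KZ(G)$ have slope $c$. Hence
$$\|\KZ(G)\|^2_{W',\nu}=c^2\varphi_G(1)=\varphi_G(z_{W'}(\nu)^2),$$
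where $z_{W'}$ stands for $z$ or $z_X$. We sum over the summands $G$ and apply \eqref{square} and \eqref{degree}. This gives $\delta_{M_s}(\nu)=0$.

Now let $s$ tend to $0$ along a sequence of such values. After passing to a subsequence, the HN filtrations of the restrictions of $M_s$ to each $W_X$ converge to filtrations of $D$. The limits have the same dimensions and degrees. By Lemma~\ref{var}, $\|D\|^2_{W_X,\nu}\geq\|M_s\|^2_{W_X,\nu}$. Since $D$ is simple,
$$\|D\|^2_{W,\nu}=(\deg_\nu D)^2/r\le\|M_s\|^2_{W,\nu}.$$
The terms for the groups $W_H$ do not depend on $s$. Therefore $\delta_D(\nu)\le\delta_{M_s}(\nu)=0$, and Theorem~\ref{A} gives $\delta_D(\nu)=0$.
\end{proof}

\begin{proof}[The condition is sufficient]
Assume that $\delta_D$ vanishes on $U\ne0$.

\emph{Step 1: the function $\nu\mapsto\delta_D(\rho+\nu)$ is bounded on a subset $\Sigma\subset\Lambda\cap U$ that is Zariski dense in $U_\C$.}
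The filtrations of the restrictions of $D$ have finitely many numerical types. So we can choose one filtration for each $X\in\cX$ with the following property: on some non-empty open subset $\Omega\subset U$, their dimensions and degrees are those of the HN filtrations. Let $C\subset\cP_\R$ be the open convex cone on which all the chosen filtrations have strictly decreasing slopes. It contains $\Omega$.

In the definition of $\delta_D$, replace the HN filtrations for the groups $W_X$ by the chosen ones. The result is a quadratic form $Q$ on $\cP_\R$. By Lemma~\ref{var} and Theorem~\ref{A}, we have $Q\ge\delta_D\ge0$ on $C$. Moreover $Q=\delta_D=0$ on $\Omega$. So every point of $\Omega$ is a local minimum of $Q$, and $U$ lies in the radical of $Q$.

Let $\Sigma:=\{\nu\in\Lambda\cap U\mid\rho+\nu\in C\}$. For $\nu\in\Sigma$, we have $\delta_D(\rho+\nu)\le Q(\rho+\nu)=Q(\rho)$. The set $\Sigma$ contains the lattice points of a translate of $C\cap U$, so it is Zariski dense.

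\emph{Step 2: presentations of bounded degree.}
For $\nu\in\Sigma$, let $E_\nu\in\cO_{\kappa+\nu}$ be a model of $D$. Its sheaf is semistable by Theorem~\ref{D}. Choose the grading so that $0\le c_1<r$. By \eqref{chern} and \eqref{main},
$$c_1^2-2r\ch_2=r\,\delta_D(\rho+\nu).$$
By Step 1 and (S2), the sheaves $\widetilde E_\nu$ form a bounded family.

By semistability, $E_\nu$ is zero in negative degrees. By boundedness, its lowest non-zero degree is bounded above. Let $\psi$ be an irreducible representation of $W$ in this lowest degree. We get a non-zero morphism $\Delta(\psi)\to E_\nu$, with kernel $K_\nu$. Its image is torsion-free and $D$ is simple, so $\KZ(\Delta(\psi)/K_\nu)\cong D$.

The module $K_\nu$ is the full graded module of sections of the kernel sheaf. By (S2), these kernel sheaves form a bounded family, so they have bounded regularity. Hence there is an integer $m$ such that each $K_\nu$ is generated by its part $K_{\nu,\le m}$ of polynomial degree at most $m$. Replacing $\Sigma$ by a Zariski dense subset, we may assume that $\psi$ and the graded dimension of $K_{\nu,\le m}$ do not depend on $\nu$.

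\emph{Step 3: construction of the deformation.}
Fix a point $x_0\in V$ outside the reflecting hyperplanes. Let $Z$ be the quasi-projective variety of pairs $(\kappa',K)$ satisfying the following conditions:
\begin{itemize}
\item $\kappa'\in\kappa+U_\C$;
\item $K$ is a graded $W$-stable subspace of $\C[V]_{\le m}\otimes\psi$ with the above graded dimension;
\item $K$ is stable under the action of $V$ on $\Delta(\psi)\in\cO_{\kappa'}$;
\item the image $K(x_0)\subset\psi$ of $K$ under evaluation at $x_0$ has codimension $r$.
\end{itemize}
For such a pair, $\C[V]K$ is a submodule of $\Delta(\psi)$. Thus $K(x_0)$ is a submodule of $S_{\kappa'}(\psi)$. The quotients $S_{\kappa'}(\psi)/K(x_0)$ form a holomorphic family of modules over $Z$.

For $\nu\in\Sigma$, the point $(\kappa+\nu,K_{\nu,\le m})$ lies in $Z$, and the module at this point is $D$. Since $\Sigma$ is Zariski dense, one of these points lies on an irreducible component $Z'$ that dominates $\kappa+U_\C$. Choose a second point $(\kappa',K)\in Z'$ such that $\kappa'-\kappa-\nu$ lies in no proper rational subspace of $U_\C$. Join the two points by an irreducible curve in $Z'$. A branch of this curve at the first point gives a deformation of $D$, because $u(\kappa+\nu+\gamma)=u(\kappa+\gamma)$. Its span is $U$.
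\end{proof}

\subsection{The discriminant in terms of characters}

\begin{corollary}\label{char}
Assume that $u=u(\kappa)$ is separated and that all the algebras $\Hecke_u(W_X)$ are semisimple. Let $D$ be a simple $\Hecke_u$-module, and let $\varphi=\sum_\psi n_\psi\psi$ be a virtual character with $[D]=\sum_\psi n_\psi[S_\kappa(\psi)]$. Then
$$\delta_D(\nu)=\frac{\varphi(z(\nu))^2}{\varphi(1)}-\varphi(z(\nu)^2).$$
This quadratic form is positive semidefinite. The spans of the deformations of $D$ are exactly the rational subspaces of its radical.
\end{corollary}

\begin{proof}
By Tits's deformation theorem, the simple $\Hecke_u(W_X)$-modules are the $S_\kappa(\tau)$ with $\tau\in\Irr(W_X)$. By \eqref{degree}, $S_\kappa(\tau)$ has slope $c_\tau(\nu)$. By (O3), the restriction of $D$ is the direct sum of these modules with the multiplicities given by $\varphi|_{W_X}$. Hence $\|D\|^2_{W_X,\nu}=\varphi(z_X(\nu)^2)$. The formula now follows from \eqref{square} and \eqref{degree}, and the other assertions from Theorems~\ref{A} and~\ref{C}.
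\end{proof}

For $W=\fS_n$, the hypothesis holds when $\xi$ does not have order $2$ or $3$. The element $z(\nu^{\cyc})$ is a non-constant affine function of the sum $T$ of all transpositions. So $\delta_D(\nu^{\cyc})$ is a positive multiple of $\varphi(T)^2/\varphi(1)-\varphi(T^2)$. In $T^2$, the identity occurs $\binom n2$ times, each of the $2\binom n3$ three-cycles occurs three times, and each of the $3\binom n4$ double transpositions occurs twice. Together with Theorem~\ref{B}, this proves \eqref{typeA} and its case of equality.

\subsection{Conjectures and remarks}

For repeated eigenvalues, for instance for $\fS_n$ at $q=-1$, our result is Theorem~\ref{D}. It is less explicit than Theorem~\ref{B}, because a simple module can then have several models.

Our proofs use the functor $\KZ$ and are confined to characteristic $0$. The discriminant makes sense over any field, and we propose the following statement, for which we have no proof.

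\begin{conjecture}
For separated parameters in a field of any characteristic, $\delta_M\ge0$ for every module $M$. In particular, \eqref{typeA} holds for the irreducible Brauer characters of $\fS_n$ in characteristic $p\geq5$.
\end{conjecture}

Finally, the computations of \cite{CM} rely on the Schur elements $s_\chi$ of the canonical symmetrizing trace, whose existence is now known for all $W$ \cite{CCPP}. The first conjecture of \cite[\S3.4]{CM} states that $\sum_\chi d_{\chi,\phi}/s_\chi$ never specializes to $0$, where $(d_{\chi,\phi})$ is the decomposition matrix. For arbitrary cyclotomic parameters this is false. Take $W$ cyclic of order $7$, with
$$u_j=\zeta_7^jq^{-6j}\quad(0\le j\le5),\qquad u_6=\zeta_7^6q^{-29},\qquad\xi=\zeta_{42}.$$
The Schur elements are $s_j=\prod_{i\ne j}(1-u_j/u_i)$, and $\sum_j1/s_j=1$. At $q=\xi$ we have $u_0=\dots=u_5=1$ and $u_6=\zeta_6$. So $s_6$ specializes to $(1-\zeta_6)^6=1$. The sum attached to the simple module with eigenvalue $1$ is $1-1/s_6$, which specializes to $0$. We do not claim that these parameters come from a $d$-Harish-Chandra series.

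\section*{Appendix}

We work out an example in which a parabolic subalgebra of rank $2$ is not semisimple. Let $W=\fS_6$, with relations $(\mathbf s-1)(\mathbf s+q)=0$, and let $q=\zeta_3$. Let $\nu$ give weight $0$ to the eigenvalue $1$ and weight $1$ to the eigenvalue $-q$; this is $\frac12\nu^{\cyc}$. There are $15$ hyperplanes, each with $p_H=10$. The set $\cX$ has $20$ elements of type $A_2$ and $45$ of type $A_1\times A_1$.

Let $N$ be the $6$-dimensional permutation module, with its invariant symmetric form. Its invariant vector $v$ is isotropic, and $D:=v^\perp/\C v$ is simple of dimension $4$. For each $X\in\cX$, the subalgebra of $W_X$ fixes a vector that is not orthogonal to $v$. So the restriction of $N$ is the direct sum of the restriction of $D$ and two trivial modules. The Mackey formula then gives the restrictions of $D$.

\begin{itemize}
\item In type $A_1$, the eigenvalue $-q$ has multiplicity one. So $\|D\|^2_{W_H,\nu}=1$, and $\deg_\nu D=15$.
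\item In type $A_1\times A_1$, we get two $1$-dimensional modules of slope $1$ and two of slope $0$. So $\|D\|^2_{W_X,\nu}=2$.
\item In type $A_2$, we get a trivial module and a uniserial module with factors trivial, sign, trivial. The HN quotients have dimension $2$ and slopes $3/2$ and $0$. So $\|D\|^2_{W_X,\nu}=9/2$.
\end{itemize}
Therefore
$$\delta_D(\nu)=\frac{15^2}{4}-\Bigl(20\cdot\frac92+45\cdot2\Bigr)+15\cdot9=\frac{45}{4}.$$
This is positive, in accordance with the fact that $\fS_6$ has no irreducible representation of dimension $4$.

For generic $q$, the reflection module has the same local contributions and the same degree, but its dimension is $5$. Its discriminant is $15^2/5-180+135=0$.

\end{document}
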